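\documentclass[aps,preprint,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{On the Cauchy Problem for Weyl-Geometric Scalar-Tensor Theories with a Singular Weyl Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vacuum initial value problem for scalar-tensor theories on a Weyl integrable space-time when the Weyl field diverges on a timelike boundary. The Einstein frame has a naked curvature singularity there, and the known theorems stop at a Cauchy horizon issuing from the edge of the initial surface. For a one-parameter family of such singularities we prove existence, geometric uniqueness and continuous dependence up to the boundary. The result holds in every dimension $d\geq3$, without symmetry and with no boundary data. The family includes the timelike simple zeros of the non-minimal coupling in scalar-tensor and $f(R)$ gravity. We also determine when a solution can be continued across such a zero, and for $d\geq4$ we exhibit smooth data for which it cannot.
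\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the initial value problem for scalar-tensor theories on a Weyl integrable space-time, in the case where the Weyl field becomes infinite. For a smooth Weyl field, Avalos, Lobo, Sanomiya and Romero \cite{ALSR} proved existence and geometric uniqueness for the vacuum theory of \cite{APRF}. Well-posedness is also known for other scalar-tensor actions \cite{Salgado}, for weakly coupled Horndeski theories \cite{KR}, and for gravity with a non-exact dilaton \cite{Schiller}. All of these results need the effective gravitational coupling to be finite.

Many solutions violate this condition on a timelike hypersurface, which we call a \emph{wall}. The coefficient $F$ of the scalar curvature vanishes on the photon sphere of the black hole with conformal scalar hair \cite{Bek}, and on the transition surfaces of conformal continuations \cite{Bron}. Walls also occur as the ``good'' singularities of holography \cite{Gubser} and as end-of-the-world branes \cite{ETW}. It has been argued that the initial value formulation breaks down wherever $F=0$ \cite{ABGS,FL}. The positive results that we know for timelike singularities without symmetry concern linear perturbations \cite{GHI,KP}, or analytic solutions built from data on the singularity \cite{Klinger}.

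We show that the nonlinear problem is well-posed on each side of a wall (Theorem \ref{main}). The only conditions on the data are the constraints and the corner conditions that are necessary for a smooth solution. The development contains a piece of the wall, so it extends past the Cauchy horizon of the development given by \cite{ALSR}. We then show that the breakdown expected in \cite{ABGS,FL} does occur for data on both sides of a wall, and we identify the exact obstruction (Theorem \ref{cross}).

Section II introduces the theories and the frames that we use. Section III treats the constraints, the evolution, geometric uniqueness and the crossing problem. Section IV comments on the scope of the results.

\section{Weyl-geometric scalar-tensor theories (WGSTT)}

\subsection*{Weyl geometry and WGSTT}

A Weyl integrable structure is a class of pairs $(g_*,\phi)$, called frames, modulo $(g_*,\phi)\mapsto(e^{-f}g_*,\phi-f)$. Its connection is the Levi-Civita connection of the invariant metric $\gamma=e^{-\phi}g_*$. The theory of \cite{ALSR} has a coupling constant $\omega$ and a potential $V(\phi)$. We take $\omega<0$, the sign for which the scalar is not a ghost. With $\psi=\pm\sqrt{-\omega}\,\phi$ and $W=\frac12e^{\phi}V$, its field equations in dimension $d\geq3$ are
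\begin{equation}\label{ES}
\mathcal E\doteq\Ric(\gamma)-d\psi\otimes d\psi-\frac{2W}{d-2}\gamma=0,\qquad
\mathcal S\doteq\Box_\gamma\psi-W_\psi=0 .
\end{equation}
Away from walls we use the classical theorem \cite{ALSR,CB,Ring}: smooth data satisfying the constraints of (\ref{ES}) have a smooth development, which is locally unique up to isometry and depends continuously on the data.

\subsection*{Walls}

Fix a real number $m>0$ and put
\[
k=\frac m{d-2},\qquad c_m^2=m(1+k),\qquad \psi=c_m\log\sigma,\qquad \gamma=\sigma^{2k}\tilde g,\qquad W=\sigma^{-2-2k}U(\sigma).
\]
Thus $\tilde g$ is the frame with Weyl field $-2k\log\sigma$. The conformal transformation law of the Ricci tensor turns (\ref{ES}) into
\begin{equation}\label{J}
\sigma\Ric(\tilde g)-m\tilde\nabla^2\sigma=\lambda_1\tilde g,\qquad
\sigma\tilde\Box\sigma+(m-1)|d\sigma|^2=\lambda_2,
\end{equation}
where $\lambda_1=U'/(m+d-2)$ and $\lambda_2=((d-2)\sigma\lambda_1-2U)/m$. We assume throughout that \emph{$U$ is smooth up to $\sigma=0$}.

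A \textbf{regular solution} is a solution of (\ref{J}) that is smooth up to a timelike boundary $\mathcal T$, the wall, with $\sigma>0$ inside and $\sigma=0$, $d\sigma\neq0$ on $\mathcal T$. The wall is a curvature singularity of the Weyl connection, because the square of the trace-free part of $\Ric(\gamma)$ grows like $\sigma^{-4-4k}$.

On $\mathcal T$, equations (\ref{J}) give $m\tilde\nabla^2\sigma=-\lambda_1(0)\tilde g$. Hence $\kappa\doteq|d\sigma|^2>0$ is locally constant on $\mathcal T$ (compare \cite{HPW}), and
\begin{equation}\label{H}
U(0)=-\tfrac12m(m-1)\kappa .
\end{equation}
This necessary condition is our only other assumption on $U$. Two classes of examples are the following.

(a) Take $W=W_0e^{-\delta\psi}$ with $\delta^2=\frac4{d-2}+\frac4m$. If $W_0<0$, we obtain every exponent with $\frac4{d-2}<\delta^2<\frac{4(d-1)}{d-2}$. This is the confining range below Gubser's bound \cite{KP}. If $W_0>0$, we obtain every exponent above that bound. The case $W=0$ corresponds to $m=1$.

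(b) Take any Lagrangian $F(\varphi)R-X(\varphi)|d\varphi|^2-2\,\mathcal U(\varphi)$ with smooth coefficients, for a metric $g_J$. Near a simple zero of $F$ we may assume $F=\varphi$. Set
\[
\sigma=\varphi\exp\int_0^\varphi\Big(\sqrt{1+\tfrac{d-2}{d-1}sX(s)}-1\Big)\frac{ds}s,\qquad
\tilde g=(\varphi/\sigma)^{\frac2{d-2}}g_J .
\]
This change of variables is smooth across $\varphi=0$. Comparing Einstein frames shows that it leads to (\ref{J}) with $m=1$ and $U=\sigma(\sigma/\varphi)^{d/(d-2)}\mathcal U$. Metric $f(R)$ gravity at $f'=0$, $f''\neq0$ is a special case.

\subsection*{The normal frame}

We shall often use the operators $I_\ell f(x)=\int_0^1\varsigma^\ell f(\varsigma x)\,d\varsigma$, for $\ell\geq m$. They satisfy
\begin{equation}\label{hardy}
(x\partial_x+\ell+1)I_\ell f=f,\qquad \partial_x^jI_\ell=I_{\ell+j}\partial_x^j ,
\end{equation}
and they are bounded on $L^2(x^mdx)$ by Minkowski's inequality.

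The next lemma uses the usual first-order formalism for domain walls (see \cite{KP}). We write $\eta$ for the Minkowski metric in $d-1$ dimensions.

\begin{lemma}\label{frame}
Let $\kappa>0$ satisfy (\ref{H}). Near $\sigma=0$ there are smooth functions $x(\sigma)$ and $\Upsilon(\sigma)$, with $x(0)=0$, $dx/d\sigma(0)=\kappa^{-1/2}$ and $\Upsilon(0)=1$, such that $\tilde g=\Upsilon^2(dx^2+\eta)$ and $\sigma$ solve (\ref{J}).
\end{lemma}

\begin{proof}
Put $\Omega=|\sigma|^k\Upsilon$, $\rho=\Omega^{d-2}$ and $q=\rho'/\rho$, where primes now denote $d/dx$. For $\sigma>0$, equations (\ref{ES}) become
\begin{equation}\label{ode}
\psi'^2=\frac{q^2}{d-2}-q',\qquad q'+q^2=-2\Omega^2W,\qquad \psi''+q\psi'=\Omega^2W_\psi .
\end{equation}
The third follows by differentiating the first two. These two hold, with $q=\Upsilon\beta/\sigma$ and $\sigma'=\Upsilon\zeta$, provided that
\[
\sigma\frac{d\beta}{d\sigma}=(1+k)\beta-c_m^2\zeta,\qquad
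c_m^2\zeta^2=\frac{d-1}{d-2}\beta^2+2U,\qquad
\sigma\frac{d\log\Upsilon}{d\sigma}=\frac{\beta}{(d-2)\zeta}-k .
\]
By (\ref{H}), the middle equation holds at $(\sigma,\beta,\zeta)=(0,m\sqrt\kappa,\sqrt\kappa)$, and we solve it for $\zeta$ nearby. At that point the right-hand side of the first equation vanishes and has $\beta$-derivative $1-m$.

Writing $\beta=m\sqrt\kappa+\sigma v$, we get $(\sigma\partial_\sigma+m)v=C+\sigma f(\sigma,v)$ with $f$ smooth. The equation $v=C/m+\sigma I_mf(\cdot,v)$ is solved by contraction on a small interval around $0$. Its solution is smooth, because $\partial_\sigma(\sigma I_mf)=f-mI_mf$ gains one derivative at each step. The functions $\Upsilon$ and $x$ follow by integration. The same computation applies for $\sigma<0$.
\end{proof}

We call this solution the \emph{plane wall}. Define $r=-\psi''/\psi'$ and $p=(q'+qr)/(d-2)$. By the formulas above,
\begin{equation}\label{coef}
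q-m/x,\qquad r-1/x,\qquad xp\qquad\text{are smooth functions of }x .
\end{equation}

For any pair $(\tilde g,\sigma)$ near a wall, we now use $x=x(\sigma)$ as the scalar field and $g=\Upsilon^{-2}\tilde g$ as the metric. We call this the \textbf{normal frame}. In it $\gamma=\Omega(x)^2g$. Put
\[
\theta=|dx|^2-1,\qquad N=\nabla^2x,\qquad L=\Box+q\,\nabla x\cdot\nabla ,
\]
\begin{equation}\label{EZ}
E=\Ric(g)-qN-p\,\theta g,\qquad Z^x=Lx-q-r\theta .
\end{equation}
The conformal transformation law and (\ref{ode}) give
\begin{equation}\label{conv}
\mathcal E=E-\frac q{d-2}Z^xg,\qquad \Omega^2\mathcal S=\psi'Z^x .
\end{equation}
The field equations are therefore $E=0$, $Z^x=0$.

For a regular solution, $\theta=0$ on the wall by the choice of $\kappa$. Then $xE=0$ gives $N=0$ there, and so $d\theta=2N(\nabla x,\cdot)=0$ there as well.

\section{The initial value formulation for WGSTT with a wall}

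\subsection*{Constraint equations}

An initial data set $(M,\bar g,K,\bar\sigma,\pi)$ consists of the metric and second fundamental form to be induced by $\tilde g$, together with the value and the unit normal derivative of $\sigma$. Here $M$ is a manifold with boundary, and all fields are smooth up to $\partial M$.

In Gaussian coordinates based on $M$, equations (\ref{J}) express all time derivatives of $(\tilde g,\sigma)$ on the interior of $M$ in terms of the data. These expressions contain negative powers of $\bar\sigma$. We call the data \textbf{admissible} if
\begin{enumerate}
\item $\bar\sigma>0$ in the interior, while $\bar\sigma=0$ and $|d\bar\sigma|^2-\pi^2>0$ on $\partial M$;
\item the constraint equations of (\ref{ES}) hold in the interior;
\item all the time derivatives just described extend smoothly to $\partial M$.
\end{enumerate}
A \textbf{regular development} is a regular solution on a neighbourhood of $\{0\}\times M$ in $[0,\infty)\times M$ that induces the data. The three conditions are necessary for one to exist. The third is the usual corner condition, and it involves only the Taylor series of the data at $\partial M$. We do not require $M$ to be orthogonal to the wall.

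Let the data be admissible. Extend them smoothly past $\partial M$, and use Borel's lemma to obtain smooth fields with the prescribed time derivatives on $M$. We call these fields the \emph{approximate solution}. On the interior of $M$ they have the same Taylor series as the classical solution. By continuity, they satisfy (\ref{J}) up to errors that are \emph{flat along $M$}, that is, vanish to infinite order there.

Fix $o\in\partial M$ and pass to the normal frame. Choose functions $\tilde y^a$, $a=0,\dots,d-2$, that are coordinates on the wall, centred and orthonormal at $o$, with $\tilde y^0$ increasing to the future and vanishing on $\partial M$. Set
\begin{equation}\label{adapt}
y^a=\tilde y^a-x\,\langle d\tilde y^a,dx\rangle/|dx|^2,\qquad t=y^0,\qquad z=(y,x).
\end{equation}
In these coordinates $g^{ax}=0$ on the wall, and $g$ is the Minkowski metric at $o$. Near $o$, the surface $M$ is a graph $t=\tau(y^1,\dots,y^{d-2},x)$ with $\tau|_{x=0}=0$. We extend $\tau$ to the half-space so that $\sup|\nabla\tau|<\upsilon$ for some $\upsilon<1$.

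Our unknown is $Y=(h^{ab},A^a,B)$, where
\[
g^{ab}=h^{ab},\qquad g^{ax}=A^a,\qquad g^{xx}=1+xB .
\]
We give $h$ the type $\epsilon=0$, and $A,B$ the type $\epsilon=1$. Let $\mathcal C$ be the class of smooth functions $u$ such that, on the wall, $\partial_xu=0$ for type $0$ and $u=0$ for type $1$. Componentwise, put
\[
Du=(u,\ \partial u,\ \epsilon u/x),\qquad \Lambda u=\frac{\partial_xu}x-\frac{\epsilon u}{x^2}.
\]
Both are smooth when $u\in\mathcal C$. Since
\begin{equation}\label{N}
N^{\mu\nu}=g^{\alpha(\mu}\partial_\alpha g^{\nu)x}-\tfrac12g^{x\alpha}\partial_\alpha g^{\mu\nu},
\end{equation}
every regular solution has $Y\in\mathcal C$.

For the approximate solution, the same reasoning shows that the wall values of $\theta$, $\partial_x\theta$ and $\partial_xh^{ab}$ are flat at $t=0$. We remove them successively by subtracting terms $x^jf(t-\tau,y^1,\dots,y^{d-2})$, $j=0,1$, with $f$ flat at $t=0$. Such terms are flat along $M$. We obtain an approximate solution $Y_0\in\mathcal C$.

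\subsection*{The evolution problem}

The reduction used in \cite{ALSR} has unbounded coefficients at a wall. Initial boundary value problems for Einstein's equations have been solved at regular timelike boundaries \cite{FN,FS} and at anti-de Sitter infinity \cite{F95,EK}, but a wall is neither.

One special case is classical. If $m$ is an integer and $U=-\frac12m(m-1)+C\sigma^2$, then (\ref{J}) says that $\tilde g+\sigma^2g_{S^m}$ is an Einstein metric, and the wall is an axis \cite{HPW,KP}. Data that lift smoothly are then covered by the theorem for vacuum gravity in dimension $d+m$. This picture guides our choices, although no such lift exists in general. Dividing metric components by the distance to an axis is familiar from \cite{RS}, and gauge source functions are due to Friedrich \cite{F85}.

Let $H^a(z)$ be the smooth function $Ly^a$ computed from $Y_0$, extended smoothly to $x<0$. For a general $Y$, define
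\[
\mathcal H^a=H^a,\qquad \mathcal H^x=q+r\theta,\qquad Z^\mu=Lz^\mu-\mathcal H^\mu .
\]
This agrees with (\ref{EZ}), so the gauge condition for the coordinate $x$ is the scalar field equation.

The weighted Bochner formula reads
\[
L\langle du,dv\rangle=2\langle\nabla^2u,\nabla^2v\rangle+\langle dLu,dv\rangle+\langle du,dLv\rangle+2(\Ric-qN-q'dx\otimes dx)(\nabla u,\nabla v).
\]
Apply it to $z^\mu$ and $z^\nu$. We have $\nabla^2z^\mu=-\Gamma^\mu$ and $L=\Box_0+(\mathcal H+Z)^\alpha\partial_\alpha$, where $\Box_0=g^{\alpha\beta}\partial_\alpha\partial_\beta$. Regarding $Z$ as a vector field, we find that $\mathcal R^{\mu\nu}\doteq2E^{\mu\nu}+2\nabla^{(\mu}Z^{\nu)}$ equals
\[
\Box_0g^{\mu\nu}+\mathcal H^\alpha\partial_\alpha g^{\mu\nu}-2g^{\alpha(\mu}\partial_\alpha\mathcal H^{\nu)}+2q'g^{x\mu}g^{x\nu}-2p\,\theta g^{\mu\nu}-2\langle\Gamma^\mu,\Gamma^\nu\rangle .
\]
Write $\equiv$ for equality up to a smooth function of $(z,DY)$. Using (\ref{coef}) and $\mathcal H^x=q+xrB$, we get
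\begin{align*}
\mathcal R^{ab}&\equiv\Box_0h^{ab}+q\,\partial_xh^{ab},\\
\mathcal R^{ax}&\equiv\Box_0A^a+q\,\partial_xA^a+q'A^a,\\
x^{-1}\mathcal R^{xx}&\equiv\Box_0B+q\,\partial_xB+\Big(\frac qx+2q'\Big)B+\frac2x(1-xr)g^{x\alpha}\partial_\alpha B-\frac2x|N|^2 .
\end{align*}
The factor $(1-xr)/x$ is smooth, and in each line the singular linear terms are $\equiv m\Lambda Y$.

Divide by $g^{xx}=1+xB$, and note that $x\Lambda Y$ is linear in $DY$. The reduced equations $\mathcal R=0$ become
\begin{equation}\label{red}
PY=\mathcal F(z,DY)+x^{-1}\mathcal Q(z,Y)(N,N),\qquad
P=\partial_x^2+m\Lambda+2G^{ax}\partial_a\partial_x+G^{ab}\partial_a\partial_b .
\end{equation}
Here $G^{\mu\nu}=g^{\mu\nu}/g^{xx}$, the function $\mathcal F$ is smooth, and $\mathcal Q$ is a quadratic form with smooth coefficients. By (\ref{N}), $N$ is a smooth function of $(z,DY)$, and $n\doteq N/x$ is a smooth function of $(z,DY,\partial DY,\Lambda h)$.

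We first study $P$ for given smooth coefficients, with $G^{xx}=1$ and with $G^{ax}=0$ on the wall. We assume that $G$ is uniformly close to the Minkowski matrix $G_0$, so that the cones $t+\upsilon|\vec z-\vec z_0|=t_0$ are spacelike. Since $G^{ax}/x$ is bounded,
\begin{gather}
-2x^m\,\partial_tu\,Pu=\partial_\mu(x^mJ^\mu)+O(x^m|Du|^2),\label{energy}\\
J^\mu=-2G^{\mu\nu}\partial_\nu u\,\partial_tu+\delta^\mu_t\big(G^{\alpha\beta}\partial_\alpha u\,\partial_\beta u+u^2+\epsilon mu^2/x^2\big).\nonumber
\end{gather}
The density $J^t$ is comparable to $|Du|^2$, and the flux out of the cones is non-negative. There is no flux through the wall, because $m>0$. Integrating over the part of a cone that lies to the future of $M$, and applying Gronwall's inequality, we obtain the following.

\begin{lemma}\label{uniq}
Let $u$ be smooth to the future of $M$ near $o$, with its components of type $1$ vanishing on the wall. If $Du=0$ on $M$ and $|Pu|\leq C|Du|$, then $u=0$ near $o$.
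\end{lemma}

The same argument shows that the speed of propagation is at most $1/\upsilon$.

For higher derivatives we use the following norms, in which $\alpha$ runs over space-time multi-indices:
\[
|f|_s^2(t)=\sum_{|\alpha|\leq s}\int|\partial^\alpha f|^2\,x^m\,dx\,dy^1\cdots dy^{d-2},\qquad
\|u\|_s=|Du|_s+|\Lambda u|_{s-1}.
\]
For $f$ vanishing at large $x$, Hardy's inequality gives $\int f^2x^jdx\leq4\int(\partial_xf)^2x^{j+2}dx$ for $j\geq0$. Iterating it and applying Sobolev's inequality, we get $\sup|f|\leq C|f|_{s_0}$ for functions supported in a fixed bounded set, where $s_0=\lceil m/2\rceil+d$. Put $s_1=2s_0+8$. In the products of order $s\geq s_1$ below, all factors but one can then be estimated in the supremum norm.

\begin{lemma}\label{lin}
Work on $\{x\geq0,\ t\leq t_1\}$, with $t_1\leq1$. Let $G-G_0$ and $f$ be smooth and supported in the unit ball. Then $Pu=f$ has a unique solution $u\in\mathcal C$ vanishing for $t<-1$. It vanishes to the past of $M$ if $f$ does. For $s\geq s_1$,
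\begin{equation}\label{est}
\|u\|_s(t)\leq C\int_{-1}^t|f|_s\,dt',
\end{equation}
where $C$ depends on $G$ only through a bound for $\sup_t|G-G_0|_s$.
\end{lemma}

\begin{proof}
Uniqueness and the statement about supports follow from the finite speed of propagation. This also confines $u$ to a fixed bounded set.

\emph{The estimate.} Derivatives in $y$ preserve $\mathcal C$ and commute with $\partial_x^2+m\Lambda$. Let $\mathsf T_s=\sum_{|\alpha|\leq s}|D\partial_y^\alpha u|_0$. For $|\alpha|\leq s$ we have $|[\partial_y^\alpha,P]u|_0\leq C|Du|_s$. Hence (\ref{energy}) gives
\[
\mathsf T_s(t)\leq C\int_{-1}^t(|f|_s+\|u\|_s)\,dt'.
\]

Put $\tilde f=f-2G^{ax}\partial_a\partial_xu-G^{ab}\partial_a\partial_bu$. For both types, $\partial_x^2u=(x\partial_x+1+\epsilon)\Lambda u$. The equation is therefore $(x\partial_x+m+1+\epsilon)\Lambda u=\tilde f$, and (\ref{hardy}) yields
\begin{equation}\label{normal}
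\Lambda u=I_{m+\epsilon}\tilde f,\qquad \partial_x^2u=\tilde f-m\Lambda u,\qquad \partial_x(\epsilon u/x)=\epsilon\Lambda u .
\end{equation}

Let $|\alpha|\leq s-1$, and suppose that $\partial^\alpha$ contains $j$ derivatives in $x$. By (\ref{normal}), the norms of $\partial^\alpha\Lambda u$ and $\partial^\alpha\partial_xDu$ are bounded by $C(|f|_{s-1}+|Du|_{s-1})$ plus the norms of derivatives of $Du$ of order at most $s$ with at most $j$ derivatives in $x$. Induction on $j$ gives
\[
\|u\|_s\leq C(\mathsf T_s+|f|_{s-1}+|Du|_{s-1}).
\]
The last two terms are bounded by $C\int_{-1}^t(|f|_s+\|u\|_s)\,dt'$, since our norms include time derivatives. Gronwall's inequality now gives (\ref{est}).

\emph{Existence.} We use Galerkin's method in $x$ alone. Consider the functions $\xi\in C_c^\infty([0,\infty))$, with $\xi(0)=0$ if $\epsilon=1$. Choose increasing finite-dimensional subspaces whose union is dense among them for the squared norm $\int x^m(\xi^2+\xi'^2+\epsilon\xi^2/x^2)\,dx$. We seek $u(y,\cdot)$ in one such subspace with
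\begin{equation}\label{weak}
\int_0^\infty x^m\big(\tilde f\xi+\partial_xu\,\xi'+\epsilon mu\xi/x^2\big)dx=0
\end{equation}
for all $\xi$ in it. This is a finite system of linear wave equations in $y$. Its principal coefficient matrices are symmetric, negative definite in time and positive definite in space, so it has a smooth solution vanishing for $t<-1$.

Differentiate (\ref{weak}) by $\partial_y^\alpha$ and take $\xi=\partial_t\partial_y^\alpha u$. This reproduces the integral of (\ref{energy}). The commutators contain only $y$-derivatives of $Du$, so each $\mathsf T_s$ is bounded independently of the subspace. A weak limit satisfies (\ref{weak}) for all $\xi$.

For this limit, $\Lambda u=I_{m+\epsilon}\tilde f+C(y)x^{-m-1-\epsilon}$. If $\epsilon=1$, then $C=0$ because $x\Lambda u\in L^2(x^mdx)$. If $\epsilon=0$, then $C=0$ by (\ref{weak}) with $\xi(0)\neq0$. So (\ref{normal}) holds, and induction on the number of $x$-derivatives puts all derivatives of $Du$ and $\Lambda u$ locally in $L^2(x^mdx\,dy)$. Hence $u\in\mathcal C$.
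\end{proof}

\begin{lemma}\label{nonlin}
Suppose that $Y_0\in\mathcal C$ solves (\ref{red}) up to an error flat along $M$. Then, near $o$ and to the future of $M$, there is a solution $Y\in\mathcal C$ with $Y-Y_0$ flat along $M$. Any two such solutions agree near $o$. The same holds for semilinear systems $PY=\mathcal F(z,DY)$ with given coefficients $G$.
\end{lemma}

\begin{proof}
Write $Y=Y_0+u$ and the system as $P[u]u=\mathcal G[u]$. Then $\mathcal G[0]$ is smooth and flat along $M$. Let $R$ equal $\mathcal G[0]$ to the future of $M$ and zero to the past. It is smooth.

Fix a cut-off $\chi$ equal to $1$ near $o$, with support so small that $G_0+\chi(G[u]-G_0)$ is close to $G_0$ for small $u$. Let $P_\chi[u]$ be the corresponding operator. Let $\chi_\delta(z)=\chi(z/\delta)$, which is supported in $|z|<\delta$. Since $R$ is flat at $o$, we have $|\chi_\delta R|_{s_1}\leq1$ for small $\delta$. On $t\leq\delta$ we iterate
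\[
u_0=0,\qquad P_\chi[u_j]\,u_{j+1}=f[u_j]\doteq\chi\,(\mathcal G[u_j]-\mathcal G[0])+\chi_\delta R .
\]
By Lemma \ref{lin}, the iterates vanish for $t<-\delta$ and to the past of $M$.

For $s\geq s_1$ and $u$ small in $\|\cdot\|_{s_1}$, we claim that
\begin{equation}\label{tame}
|\chi(G[u]-G_0)|_s\leq C,\qquad |f[u]|_s\leq C(1+\|u\|_s),
\end{equation}
with $C$ depending on $u$ only through a bound for $\|u\|_{s-1}$. The first inequality holds because $|u|_s\leq C\|u\|_{s-1}$. The second follows from the chain rule, except for the term $x\mathcal Q(n,n)$.

For that term, derivatives of $n$ of order at most $s-1$ are controlled by $\|u\|_s$. A derivative of order $s$ on $n$ occurs only together with the factor $x$. Now $x\partial^\alpha n$ equals $\partial^\alpha N$ minus a multiple of a derivative of $n$ of order $s-1$, and $|\chi N|_s\leq C(1+\|u\|_s)$. This proves (\ref{tame}). The same reasoning shows that $f$ is Lipschitz from $\|\cdot\|_s$ to $|\cdot|_s$ on bounded sets.

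For $s=s_1$, (\ref{est}) and (\ref{tame}) give $\|u_{j+1}\|_{s_1}\leq C\delta$. We fix $\delta$ so small that all the iterates stay small in this norm. If they are uniformly bounded in $\|\cdot\|_{s-1}$, then
\[
\|u_{j+1}\|_s(t)\leq C_s\int_{-\delta}^t(1+\|u_j\|_s)\,dt',
\]
so they are uniformly bounded in $\|\cdot\|_s$ on the same time interval. Thus they are bounded in every norm.

Applying (\ref{est}) to differences, we get
\[
\|u_{j+1}-u_j\|_s(t)\leq C_s\int_{-\delta}^t\|u_j-u_{j-1}\|_s\,dt'.
\]
Hence the sequence converges in every norm. Its limit solves the original system near $o$, to the future of $M$.

Finally, $N/x$ is bounded for each solution in $\mathcal C$. The difference $u$ of two solutions therefore satisfies $|Pu|\leq C|Du|$, and Lemma \ref{uniq} applies. The semilinear case needs no change.
\end{proof}

It remains to propagate the gauge. Let $Y\in\mathcal C$ solve (\ref{red}). Then $Z$ is smooth, and $Z^x=\tr N+x(q-r)B$ vanishes on the wall. By (\ref{conv}),
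\[
-\mathcal E_{\mu\nu}=\nabla_{(\mu}Z_{\nu)}+\frac q{d-2}Z^xg_{\mu\nu}.
\]
The Bianchi identity for $\gamma$ is $\mathrm{div}_\gamma(\mathcal E-\frac12\gamma\,\tr_\gamma\mathcal E)=-\mathcal S\,d\psi$. In the normal frame it reads
\[
\mathrm{div}\,\mathcal E-\tfrac12d\,\tr\,\mathcal E+q\,\mathcal E(\nabla x,\cdot)=-\psi'^2Z^xdx .
\]
Substituting for $\mathcal E$ and using the first equation of (\ref{ode}), we obtain
\begin{equation}\label{gauge}
\Box Z+q\nabla_{\nabla x}Z+(\Ric-qN)Z+q'Z^x\nabla x=0 .
\end{equation}

Give $Z^a$ type $0$ and $Z^x$ type $1$. The tensor $qN$ is smooth. The connection term in $q\nabla_{\nabla x}Z^\mu$ is $q(N^\mu{}_\nu-\partial_\nu g^{x\mu})Z^\nu$, and $\partial_ag^{x\mu}=O(x)$. Also $q'Z^xg^{xa}=x^2q'(Z^x/x)(A^a/x)$. Hence (\ref{gauge}) has the form
\begin{equation}\label{gauge2}
PZ=\mathcal A\cdot DZ,\qquad\text{with $\mathcal A$ smooth.}
\end{equation}

For the approximate solution, $E$ and $Z$ are flat along $M$, so Lemma \ref{nonlin} applies. For the resulting solution, $Z$ is again flat along $M$. Lemma \ref{uniq} gives $Z=0$ near $o$, and then $E=0$. We have proved the following.

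\begin{thm}[\textbf{Existence at a wall}]\label{exist}
Admissible data have a regular development near each point of $\partial M$.
\end{thm}

\subsection*{Geometric uniqueness}

\begin{thm}[\textbf{Uniqueness at a wall}]\label{geo}
Any two regular developments of the same data are isometric near each point $o\in\partial M$, by a map that fixes $M$ and preserves $\sigma$.
\end{thm}

\begin{proof}
We compare an arbitrary regular development with the one just constructed. Extend it smoothly and use Gaussian coordinates based on $M$. It then has the same Taylor series along $M$ as the approximate solution.

Define coordinates on it by (\ref{adapt}), with the same functions $\tilde y^a$. That formula is local, so the resulting $Y\in\mathcal C$ differs from $Y_0$ by terms flat along $M$. We continue $Y$ to the past by $Y_0$.

With $L$ computed from $Y$, consider the semilinear system
\[
L\hat y^a=H^a(\hat y,x).
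\]
The functions $Ly^a$ are smooth and $Lx-m/x$ is smooth. After division by $g^{xx}$, the system therefore has the form allowed in Lemma \ref{nonlin}, with unknowns of type $0$. The functions $y^a$ belong to $\mathcal C$ and solve it up to an error flat along $M$. So there is a solution $\hat y\in\mathcal C$ with $\hat y-y$ flat along $M$.

Since $\partial_x\hat y^a=0$ on the wall, $\langle d\hat y^a,dx\rangle=0$ there. In the coordinates $(\hat y,x)$ the development thus lies in $\mathcal C$, has $E=0$ and $Z=0$, and agrees with $Y_0$ to infinite order along $M$. By Lemma \ref{nonlin}, it coincides near $o$ with the solution of Theorem \ref{exist}.
\end{proof}

\begin{thm}[\textbf{Well-posedness up to the wall}]\label{main}
Let $d\geq3$ and $m>0$, and let $U$ be smooth on $[0,\infty)$.
\begin{enumerate}
\item An initial data set has a regular development if and only if it is admissible.
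\item Any two regular developments are isometric on neighbourhoods of $M$, by a map that fixes $M$ and preserves $\sigma$.
\item Suppose that a sequence of admissible data converges in $C^\infty_{\rm loc}(M)$ to admissible data. Then each point of $M$ has a neighbourhood in $[0,\infty)\times M$ on which all but finitely many of them have developments, and these converge in $C^\infty$ to a development of the limit.
\end{enumerate}
\end{thm}

\begin{proof}
The classical theorem and Theorems \ref{exist} and \ref{geo} give existence and uniqueness near each point of $M$. To glue these local solutions we put them in a common gauge.

Choose a smooth function $\alpha$ on $M$ equal to $\lambda_1(0)/(m\kappa)$ on $\partial M$. Choose also a vector field $T^\parallel$ on $M$ with $\pi+T^\parallel\bar\sigma=0$ on $\partial M$. In a local development, let $\Psi(t,w)$ be the geodesic of $e^{2\alpha(w)\sigma}\tilde g$ that starts at $w\in M$ with velocity $T^\parallel$ plus the future unit normal.

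For $w\in\partial M$, this velocity is tangent to the wall. The wall is totally geodesic for that metric, because $m\tilde\nabla^2\sigma=-\lambda_1(0)\tilde g$ on it. So $\Psi$ is a local diffeomorphism from $[0,\infty)\times M$ to the development, and it commutes with isometries fixing $M$ and preserving $\sigma$. By local uniqueness, the germs of $(\Psi^*\tilde g,\Psi^*\sigma)$ along $M$ depend only on the data. A locally finite cover now gives the first two statements.

For the third, it suffices to consider a point of $\partial M$. The Gaussian time derivatives converge, since division of functions vanishing on $\partial M$ by a defining function is continuous in $C^\infty$. Use a continuous extension operator across $\partial M$, and the same cut-offs in Borel's lemma for the whole sequence. Then the approximate solutions converge. So do the functions of Lemma \ref{frame}, the coordinates (\ref{adapt}), $\tau$, $H$ and $Y_0$.

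All the bounds in Lemma \ref{nonlin} are therefore uniform, with a common $\delta$, and the solutions $u$ form a precompact set in $C^\infty$. Every limit point solves the limiting cut-off problem, whose solution is unique by (\ref{energy}). Hence the whole sequence converges. Pulling back by $\Psi$, with convergent choices of $\alpha$ and $T^\parallel$, finishes the proof.
\end{proof}

These statements concern the invariant pair $(\gamma,\psi)$. They therefore hold in every frame obtained from $\tilde g$ by a Weyl transformation that is smooth up to the wall.

\subsection*{Admissible data without symmetry}

Every spacelike slice of a regular solution carries admissible data. The next result shows that such solutions are plentiful.

We use the following theorem of \cite{KiRe}. Consider $x\partial_xu+\mathsf Au=xf(x,y,u,\partial_yu)$, where $\mathsf A$ is a constant matrix with $\varsigma^{\mathsf A}$ bounded for $0<\varsigma<1$. Let $f$ be continuous in $x\geq0$ and analytic in its other arguments on a fixed complex neighbourhood. Then near the origin there is a unique solution that is continuous in $x$, analytic in $y$ and zero at $x=0$.

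\begin{prop}
Let $\kappa>0$ satisfy (\ref{H}). Every real-analytic Lorentzian metric $h_0$ in $d-1$ dimensions is locally the wall metric of a regular solution with this $\kappa$.
\end{prop}

\begin{proof}
Take $H=0$. On the wall, prescribe $h^{ab}=h_0^{ab}$ and analytic values $w_0,v_0$ for $A/x,B/x$. We have
\[
(\partial_x^2+m\Lambda)x^j=(j-\epsilon)(j+m-1+\epsilon)x^{j-2}.
\]
The coefficient of $x^{j-2}$ in the other terms of (\ref{red}) involves only Taylor coefficients of $Y$ of order less than $j$. So (\ref{red}) has a unique formal solution in powers of $x$ that obeys the conditions defining $\mathcal C$.

On the wall, $Z^a=(m+1)w_0^a+\Box_{h_0}y^a$, and $\partial_xZ^x$ equals $mv_0$ plus terms determined by $h_0$ and $w_0$. We choose $w_0$ and then $v_0$ so that these vanish.

Let $Y_3$ be the formal solution through order $x^3$, and put $Y=Y_3+x^3u$, $\dot u=x\partial_xu$ and $u_a=x\partial_au$. Then (\ref{red}) becomes
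\[
(x\partial_x+3-\epsilon)(x\partial_x+m+2+\epsilon)u=xf,\qquad x\partial_xu_a=x\partial_a(u+\dot u),
\]
where $f$ depends on $z$, on $(u,\dot u,u_a)$ and on their first $y$-derivatives. As a first-order system this has the form above. Its matrix consists of blocks with positive eigenvalues and a zero block, so it has a solution.

This solution is smooth up to the wall. Indeed, suppose that all $y$-derivatives of $DY$ are $C^j$. Applying (\ref{normal}) to $h$ shows that the same holds for $\Lambda h$, and hence for $n$. Applying it to $A$ and $B$ then shows that all $y$-derivatives of $DY$ are $C^{j+1}$.

Finally, the Taylor recursion for (\ref{gauge2}) shows that $Z$ is flat at the wall. Then $x^{-3}Z$ solves a homogeneous system of the same form, so $Z=0$ by uniqueness. Hence $E=0$.
\end{proof}

\subsection*{Crossing the wall}

Let $U$ now be smooth on $\mathbb R$. Equations (\ref{J}) make sense for both signs of $\sigma$, and $\sigma\mapsto-\sigma$ replaces $U(\sigma)$ by $U(-\sigma)$.

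Consider data on a manifold $M$ without boundary, with $\bar\sigma$ changing sign across a hypersurface $\Sigma$. We call them \textbf{two-sided admissible} if both halves $M_\pm$ are admissible and all the Gaussian time derivatives are smooth across $\Sigma$. Theorem \ref{main} gives a development of each half. Denote their walls by $\mathcal T_\pm$.

\begin{thm}[\textbf{Crossing}]\label{cross}
\mbox{}
\begin{enumerate}
\item Two-sided admissible data have a smooth development if and only if $\mathcal T_+$ and $\mathcal T_-$ are isometric near $\Sigma$, by a map that fixes $\Sigma$.
\item Let $d\geq4$, and let $m,U,\kappa$ satisfy (\ref{H}). Arbitrarily close in $C^\infty$ to the data of the plane wall, there are two-sided admissible data with no smooth development near any point of $\Sigma$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) A smooth development restricts to regular developments of both halves, with a common wall. Necessity thus follows from Theorem \ref{main}.

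For sufficiency, let $\xi$ be the signed distance from the wall, so that $\tilde g=d\xi^2+h_\xi$ and $\sigma=\sqrt\kappa\,\xi+O(\xi^2)$. Suppose that two Taylor series solutions differ by $\xi^jv_{ab}+O(\xi^{j+1})$ in $h_\xi$ and by $\xi^{j+1}w+O(\xi^{j+2})$ in $\sigma$, with $j\geq1$. The tangential and normal components of the first equation in (\ref{J}) give, at order $\xi^{j-1}$,
\[
j(j-1+m)\,v_{ab}=0,\qquad \tfrac12\sqrt\kappa\,j(j-1)\,\tr\,v+mj(j+1)\,w=0 .
\]
So $v=w=0$, and the wall metric and $\kappa$ determine the whole Taylor series.

Continue both developments to the past of $M$ by one two-sided approximate solution. Identify their walls in Gaussian coordinates based on $\Sigma$. The Taylor series in $\xi$ agree to the future of $\Sigma$ by the recursion, and to the past by construction. The two halves therefore join smoothly. Both have the Taylor series of the approximate solution along $M$, so $M_+$ and $M_-$ join to a smooth hypersurface carrying the given data.

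(2) Work in the normal frame on $M=(-x_0,x_0)\times\mathbb T^{d-2}$, with $x_0$ small. Let $f(x)$ be smooth, zero for $x\leq0$ and positive for $x>0$. Take time-symmetric data with metric
\[
\frac{dx^2}{1+\theta(x)}+e^{2f}(dy^1)^2+e^{-2f}(dy^2)^2+\sum_{j\geq3}(dy^j)^2 .
\]
The momentum constraint holds trivially. The Hamiltonian constraint is $R(\bar\gamma)=|d\psi|^2+2W$, where $\bar\gamma$ is the metric induced by $\gamma$. By (\ref{ode}), it becomes
\[
(\rho q\theta)'+\frac{2f'^2}{q}\,\rho q\theta=-2\rho f'^2 .
\]
This linear equation for $\rho q\theta$ has a smooth coefficient and a source that is flat at $x=0$. It gives a smooth $\theta$ that vanishes for $x\leq0$, and $\theta\to0$ in $C^\infty$ when $f$ is scaled to zero. The data have the same Taylor series at $\Sigma$ as those of the plane wall, so they are two-sided admissible.

Suppose that they have a smooth development near a point of $\Sigma$. By Theorem \ref{geo}, it is the plane wall for $x\leq0$. Hence $\mathcal T_+$ has zero curvature near that point.

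Write the development of $M_+$ in Gaussian coordinates of the normal frame, with time $t$. These cover a neighbourhood of $\Sigma$, because the wall is totally geodesic and orthogonal to $M$. By uniqueness, the germ of the solution along $\Sigma$ is invariant under translations and reflections of each $y^j$. The translations that preserve the solution on the $j$-th member of a countable base of invariant neighbourhoods form a closed subgroup of the torus. By Baire's theorem, one of these subgroups is the whole torus.

Near $\Sigma$ we therefore have $g=g_{(2)}+\sum_je^{2f_j}(dy^j)^2$, where $g_{(2)}$ and the $f_j$ depend only on $(t,x)$. By time symmetry, the solution extends smoothly to $t<0$ as an even function of $t$.

The wall metric is $-dt^2+\sum_je^{2f_j}(dy^j)^2$. Zero curvature gives $\partial_t^2e^{f_j}=0$, and so $f_j=0$ on the wall for $|t|\leq t_0$, for some $t_0>0$.

The equation $E_{jj}=0$ reads $Lf_j=-p\theta$. Hence $\Phi=(f_1-f_2)/2$ satisfies $L\Phi=0$, that is,
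\[
g^{xx}\Phi_{xx}+2g^{tx}\Phi_{tx}-\Phi_{tt}+\frac mx\Phi_x=O(|\partial\Phi|).
\]
On the wall, $\Phi=0$, and this equation forces $\Phi_x=0$. Multiplying by $2\Phi_x$, we get
\[
\partial_x(g^{xx}\Phi_x^2+\Phi_t^2)+\partial_t(2g^{tx}\Phi_x^2-2\Phi_t\Phi_x)+\frac{2m}x\Phi_x^2=O(|\partial\Phi|^2).
\]
The singular term is non-negative. Take $t_0$ small, integrate over $|t|\leq t_0-2x$, and apply Gronwall's inequality in $x$. This gives $\Phi=0$ on that triangle. But $\Phi(0,x)=f(x)>0$ for $x>0$, a contradiction.
\end{proof}

\section{Discussion}

Theorem \ref{main} extends the existence and uniqueness theorems of \cite{ALSR}, for $\omega<0$, to data on which the Weyl field is unbounded. The evolution remains unique in the presence of a naked singularity of the Weyl connection. Smoothness in the frame $\tilde g$ takes the place of a boundary condition, and the wall metric is determined by the evolution. This is a nonlinear counterpart of the selection of linear modes by higher-dimensional smoothness in \cite{KP}, and it needs no higher-dimensional lift.

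For scalar-tensor and $f(R)$ theories, Theorems \ref{main} and \ref{cross} together describe what happens at a timelike simple zero of the coupling. Near the zero, each of the regions $F\geq0$ and $F\leq0$ evolves by itself, without reference to the other. An example is the region outside the photon sphere of the black hole in \cite{Bek}. The two regions fit together only when they produce the same wall metric. No condition on the Taylor series of the data at $\Sigma$ can ensure this, since the data in Theorem \ref{cross} share that series with the plane wall.

The results have several limits. They are local in time and stated for smooth fields, and uniqueness holds among regular developments. The potential must be smooth in $\sigma$, which excludes logarithmic corrections. We have not treated matter sources, spacelike or null zeros of the coupling, or anisotropic timelike singularities such as those of \cite{Klinger}. Theorem \ref{cross} gives an exact criterion and explicit counterexamples, but we have not proved that the criterion fails for generic two-sided data.

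\end{document}
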